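\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{cite}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Planar graphs have twin-width at most seven}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every planar graph has twin-width at most seven, which is best possible.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Twin-width, defined by Bonnet, Kim, Thomass\'e and Watrigant~\cite{BonKTW22},
measures how well a graph can be reduced to one vertex by merging vertices with similar neighborhoods
(see Section~\ref{sec:notation} for the definition).
It is bounded on classes of bounded clique-width and on proper minor-closed classes, and
first order model checking is fixed parameter tractable when a reduction of bounded width is supplied with the graph~\cite{BonKTW22}.

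The largest twin-width of a planar graph has been the subject of a series of papers.
The upper bounds of $583$ by Bonnet, Kwon and Wood~\cite{BonKW26} and $183$ by Jacob and Pilipczuk~\cite{JacP22}
were followed by $37$ by Bekos, Da Lozzo, Hlin\v en\'y and Kaufmann~\cite{BekLHK22},
$9$ by Hlin\v en\'y~\cite{Hli22}, and $8$ by Hlin\v en\'y and Jedelsk\'y~\cite{HliJ25}.
In the opposite direction, Kr\'al' and Lamaison~\cite{KraL22} found planar graphs of twin-width $7$.
The value $7$ has been expected to be the answer.
The preprint version of~\cite{HliJ25} announces this on the basis of a long case analysis that had not been fully written up.
Hlin\v en\'y~\cite{Hli23} lists the choice between $7$ and $8$ as open;
he reports that the thesis of Jedelsk\'y~\cite{Jed24} strongly points to $7$ and that a proof is likely to need a computer.
We are not aware of a complete proof in the literature.
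In this paper, we prove, without computer assistance, that every planar graph has twin-width at most $7$.
Hence, the graphs of Kr\'al' and Lamaison are extremal and the maximum twin-width of a planar graph is exactly $7$.

Our proof uses the framework of Hlin\v en\'y~\cite{Hli22} and Hlin\v en\'y and Jedelsk\'y~\cite{HliJ25},
which is in turn related to the product structure of planar graphs~\cite{DujJMMUW20}.
From these papers, we take the recursion on discs bounded by two shortest paths from a root,
the reduction of each disc to one vertex per distance level,
the use of leftmost paths,
the folding of levels that reach below a disc, and
the observation that the top vertex of a disc can be kept free of red edges.
We add two ingredients.
First, we split a disc along a path that ends at the highest boundary vertex with a parent inside the disc.
Second, we maintain a non-crossing condition on the edges going to the left side of the disc, condition (C2) below,
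which lets us merge the levels in an order that avoids red degree eight.

\section{Notation}
\label{sec:notation}

All graphs are finite and simple.
We use the standard description of twin-width by partitions.
Consider a partition of the vertex set of a graph into \emph{parts}.
Two parts are \emph{adjacent}, or \emph{neighbors}, if some edge joins them.
Adjacent parts are joined by a \emph{black} edge if every vertex of one is adjacent to every vertex of the other, and
by a \emph{red} edge otherwise.
The \emph{red degree} of a part is the number of red edges incident with it, and
a \emph{contraction} replaces two parts with their union.
The \emph{twin-width} is the least $k$ such that contractions can turn the partition into singletons into the partition with one part
while all red degrees stay at most $k$.
We identify a vertex with the corresponding singleton; note that no red edge joins two singletons.
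We allow empty parts. They have no neighbors, and a contraction with an empty part has no effect.

Throughout Section~\ref{sec:main}, $G$ is a plane triangulation with a fixed \emph{root} on its outer face.
The \emph{level} of a vertex is its distance from the root, and
a \emph{parent} of a vertex is any neighbor with a smaller level.
A path is \emph{descending} if each of its vertices is a parent of the next one.
Smaller levels are thought of as being higher.

We will use two known facts.
The first is the main result of~\cite{KraL22}, and it is needed only to see that our bound is tight.

\begin{proposition}
\label{prop:lower}
There exists a planar graph with twin-width seven.
\end{proposition}

The second is the usual reduction to triangulations, see e.g.~\cite{HliJ25}.

\begin{proposition}
\label{prop:triang}
For every planar graph $H$, there is a plane triangulation whose twin-width is at least that of $H$.
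\end{proposition}

\begin{proof}
Extend $H$ to a plane triangulation by adding vertices and edges, subdivide each added edge, and
insert into each face a vertex adjacent to all vertices of that face.
The result is a triangulation that contains $H$ as an induced subgraph.
Restricting a partition to an induced subgraph increases no red degree.
\end{proof}

\section{Construction and analysis}
\label{sec:main}

We construct a sequence of contractions of $G$ recursively.
After describing the discs on which the recursion runs,
we show how to cut such a disc into smaller pieces, how to reduce the pieces, and how to merge the results.

\subsection{Regions and columns}

Let $D$ be a closed disc bounded by a cycle $C$ of $G$.
The vertices in the interior of $D$, and the parts formed by them, are \emph{inner}.
A vertex of $C$ is \emph{exposed} if it has an inner parent.
We call $D$ a \emph{region} with the \emph{left path} $L=l_s\cdots l_m$ and the \emph{right path} $R=r_s\cdots r_m$, where $s<m$, if
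\begin{itemize}
\item $L$ and $R$ are descending paths indexed by levels, and $l_i\ne r_i$ for $s<i<m$,
\item $C$ consists of $L$, $R$, the edge $l_sr_s$ if $l_s\ne r_s$, and the edge $l_mr_m$ if $l_m\ne r_m$, and
\item every exposed vertex lies on $L$.
\end{itemize}
If $l_s=r_s$, this vertex is the \emph{peak} of $D$; otherwise, $l_s$ and $r_s$ are the \emph{corners} of $D$.
If $l_m=r_m$, this vertex is the \emph{tip} of $D$.
The root is not inner, so repeatedly passing to a parent leads from any inner vertex to $C$.
Hence, inner vertices have level at least $s+1$, and exposed vertices have level at least $s+2$.
The \emph{capacity} of a vertex of $C$ is
\begin{center}
$0$ for the peak,\quad $2$ for a corner,\quad $7$ for an exposed vertex,\quad and $4$ otherwise.
\end{center}

A \emph{column} of $D$ is a partition of the inner vertices into possibly empty parts $X_{s+1},\ldots,X_{m+1}$ with the following properties.
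Here and later, symbols with an index out of range are ignored.
\begin{itemize}
\item[(C1)] The neighbors of $X_i$ are among $X_{i-1}$, $X_{i+1}$, $l_{i-1}$, $l_i$, $l_{i+1}$, $r_{i-1}$ and $r_i$.
\item[(C2)] If $l_{i+1}$ is not exposed, then $X_i$ is not adjacent to $l_{i+1}$ or $X_{i+1}$ is not adjacent to $l_i$.
            If $D$ has a tip that is not exposed, then $X_{m-1}$ is not adjacent to the tip.
\item[(C3)] If $D$ has a peak, then the peak is adjacent to every vertex of $X_{s+1}$.
\end{itemize}
The vertices of $X_i$ are not required to have level $i$.

The region $D$ is \emph{reducible} if its inner vertices can be contracted to a column in such a way that, at all times,
\begin{itemize}
\item every inner part has red degree at most seven, and
\item the number of red edges from each vertex of $C$ to inner parts is at most its capacity.
\end{itemize}
To \emph{reduce} $D$ means to perform these contractions.
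Contractions outside $D$ do not affect the two conditions as long as the vertices of $C$ remain singletons.
Our goal is to show that every region is reducible.

We will need to shorten columns.
Let $k\in\{m-1,m\}$ with $k>s$.
To \emph{trim} a column \emph{at level $k$} means to contract $X_{m+1}$ with $X_m$ and, if $k=m-1$, to contract the result with $X_{m-1}$.
The union becomes the new $X_k$, and the parts with larger indices become empty.

\begin{lemma}
\label{lm:trim}
Let a column of a region be trimmed at level $k$.
The statements (a) and (b) hold before, during and after the trimming, and (c) and (d) hold after it.
\begin{itemize}
\item[(a)] Each inner part has at most seven neighbors.
\item[(b)] Each vertex of $C$ is adjacent to at most three inner parts, and a corner or the peak to at most one.
           The peak has no red edge to an inner part, unless $k=s+1$ and the trimming has been completed.
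\item[(c)] The vertex $l_m$ is adjacent to at most two inner parts, and $r_m$ to at most one unless it is the tip.
\item[(d)] The first assertion of (C2) holds. So does (C1), except that $X_k$ may be adjacent to $r_m$ when $k=m-1$.
\end{itemize}
\end{lemma}

\begin{proof}
A part created by the trimming is adjacent to at most one inner part and
to at most six vertices of $C$, namely those of level at least $m-2$.
With (C1) and (C3), this gives (a), (b) and (c).
The only vertices of $C$ that can become new neighbors of $X_k$ have level $k$ or $k+1$, and $X_{k+1}$ becomes empty.
This gives (d).
\end{proof}

From now until the end of Section~\ref{sec:merge}, we fix a region $D$ with the above notation and
\emph{assume that every region containing fewer faces of $G$ is reducible}.
We also assume that $D$ has an inner vertex, since otherwise it is trivially reducible.
The next lemma handles the cases where it is enough to remove one face.

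\begin{lemma}
\label{lm:face}
Suppose that $D$ has no exposed vertex.
Then $D$ is reducible, or $D$ has no tip and $l_mr_mv$ is a face for an inner vertex $v$ of level $m$.
\end{lemma}

\begin{proof}
Let $e$ be the edge $l_{m-1}l_m$ if $D$ has a tip, and the edge $l_mr_m$ otherwise.
Let $v$ be the third vertex of the face inside $D$ incident with $e$, and let $D'$ be obtained from $D$ by removing this face.

Suppose first that $v$ lies on $C$.
If $D$ has a tip, then $v=r_{m-1}$ and $D'$ is a region ending with the edge $l_{m-1}r_{m-1}$.
If not, then $v$ is $l_{m-1}$ or $r_{m-1}$, and $D'$ is a region with the tip $r_m$ or $l_m$, respectively.
In each case, $D'$ has no exposed vertex and the vertex lost from the boundary has no inner neighbor.
So a column of $D'$ is a column of $D$
(when $r_m$ is the tip of $D'$, we use the second assertion of (C2) to see that $X_{m-1}$ is not adjacent to $r_m$),
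and reducing $D'$ reduces $D$.

Now let $v$ be inner. Since $l_m$ is not exposed, $v$ has level $m$ or $m+1$.
Outside the case excluded in the statement, there are two possibilities.
\begin{itemize}
\item $D$ has no tip and $v$ has level $m+1$.
      Then $D'$ is a region with the tip $v$.
      We reduce $D'$, trim its column at level $m+1$, and contract $v$ with $X_{m+1}$.
      The neighbors of the new part are among $X_m$, $l_m$ and $r_m$.
\item $D$ has a tip and $v$ has level $m$.
      Then $D'$ is a region with the left path $l_s\cdots l_{m-1}v$ and the right path $R$.
      We reduce $D'$ and contract $v$ with $X_m$.
      The neighbors of the new part are among $X_{m-1}$, $X_{m+1}$, $l_{m-1}$, $r_{m-1}$ and the tip.
      The part $X_{m-1}$ is not adjacent to the tip $r_m$ by (C1) for $D'$.
\end{itemize}
In both cases, only $v$ can be exposed in $D'$, its capacity is at most seven, and we obtain a column of $D$.
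Once $D'$ is reduced, each inner part other than $v$ has at most seven neighbors,
each vertex of $C$ is adjacent to at most four inner parts of $D$, and a corner to at most two.
The remaining contractions involve no neighbor of the peak. Hence, $D$ is reducible.
\end{proof}

\subsection{Splitting a region}

By Lemma~\ref{lm:face}, we may assume that one of the following cases holds.
\begin{itemize}
\item \emph{Case I.} The region $D$ has an exposed vertex. Let $l_t$ be the one with the smallest level, and set $g=t-1$.
\item \emph{Case II.} The region $D$ has no exposed vertex and no tip, and $l_mr_mv$ is a face for an inner vertex $v$ of level $m$. Set $t=g=m$.
\end{itemize}
A \emph{splitting path} is a path $Q=up_f\cdots p_gl_t$ such that $u$ lies on $C$,
the vertices $p_f,\ldots,p_g$ are inner, the path $up_f\cdots p_g$ is descending and indexed by levels, and $p_g=v$ in Case II.
Such a path is found by following parents.
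It splits $D$ into two discs. Let $A$ be the one containing the edge $l_{t-1}l_t$, and choose $Q$ so that $A$ has as few faces as possible.
Let $B$ be the other disc, with the face $l_mr_mv$ removed in Case II.
Write $P$ for the path $p_f\cdots p_g$.

The discs $A$ and $B$ are bounded by the following descending paths.
\begin{center}
\begin{tabular}{c|cc|cc}
 & left path of $A$ & right path of $A$ & left path of $B$ & right path of $B$\\
\hline
$u\in L$ & $l_{f-1}\cdots l_t$ & $uP$ & $l_s\cdots l_{f-1}P$ & $R$\\
$u\notin L$ & $l_s\cdots l_t$ & $r_s\cdots r_{f-1}P$ & $uP$ & $r_{f-1}\cdots r_m$
\end{tabular}
\end{center}
In Case I, the right path of $A$ continues to $l_t$ and the left path of $B$ continues with $l_t\cdots l_m$.

\begin{lemma}
\label{lm:split}
Both $A$ and $B$ are regions, and $A$ has no exposed vertex.
Every edge between $P$ and $C$ other than $up_f$ and $p_gl_t$ has the form $p_il_i$, $p_ir_i$ or $p_ir_{i-1}$.
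\end{lemma}

\begin{proof}
A vertex of $C$ exposed in $A$ or $B$ is exposed in $D$. In particular, $B$ is a region.
By the choice of $t$, a vertex exposed in $A$ must lie on $P$, or be $l_t$ in Case I.
Suppose that such a vertex exists.
Go to its parent in the interior of $A$ and follow parents until the boundary of $A$ is reached;
if it is reached on $P$, continue along $Q$ to $u$.
This yields a splitting path that is contained in $A$ and differs from $Q$, contrary to the minimality of $A$.

Similarly, an edge $p_il_{i-1}$ other than $up_f$ would lie in $A$, and the splitting path $l_{i-1}p_i\cdots p_gl_t$ would contradict the minimality.
Finally, a vertex of $C$ of level $i+1$ adjacent to $p_i$ is exposed, so it is $l_t$ and $i=g$.
\end{proof}

The level just below the peak needs separate treatment.
Set $h=f+1$ if $u$ is the peak of $D$, and $h=f$ otherwise.
Note that $h\ge s+2$ whenever $D$ has a peak.

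\begin{lemma}
\label{lm:small}
If $h>g$, then $D$ is reducible.
\end{lemma}

\begin{proof}
Here $u$ is the peak and $P$ is a single vertex $p$ of level $s+1$.
Reduce $B$, then reduce $A$, and in Case I trim the column of $A$ at level $s+2$.
Let $a_{s+1},a_{s+2}$ and $b_{s+1},\ldots,b_{m+1}$ be the resulting parts in $A$ and $B$.
The only vertices shared by $A$ and $B$ are the peak, which gets no red edge, the vertex $p$, and in Case I the exposed vertex $l_t$.
The latter two have at most $7$ red edges into $D$ while $B$ is reduced, and at most $3+4$ while $A$ is.

Next contract $a_{s+1}$, $p$ and $b_{s+1}$ to one part.
Both new parts are joined to the peak by a black edge.
Their other neighbors are among $a_{s+2}$, $b_{s+2}$, $l_{s+1}$, $l_{s+2}$, $r_{s+1}$ and the remaining one of the three parts.
Finally, contract $a_{s+2}$ with $b_{s+2}$.
The resulting partition satisfies (C1), so the last new part has at most seven neighbors.
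During these contractions, the vertex $p$ is adjacent to at most four inner parts while it is a singleton,
$l_{s+2}$ to at most six, and every other vertex of $C$ to at most three.
Condition (C3) is clear.
Condition (C2) is inherited from $B$, because $l_{s+2}$ is exposed or does not exist.
\end{proof}

We assume from now on that $h\le g$.
A level $j$ with $h\le j\le g$ is a \emph{rung} if $p_j$ is adjacent to $l_j$.
A rung $j$ is \emph{short} if $j=h$ or $j-1$ is a rung, and it is \emph{long} otherwise.
In addition, a rung $j$ is
\begin{itemize}
\item \emph{flat} if $p_j$ is adjacent to $r_j$,
\item \emph{slanted} if it is short, it is not flat, and $p_j$ is adjacent to $r_{j-1}$, and
\item \emph{plain} otherwise.
\end{itemize}
Flat and slanted rungs are called \emph{cuts}. In Case II, the level $g$ is a flat rung.

The edges $p_jl_j$ for the rungs $j$ lie in $A$ and divide it into \emph{cells}.
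The edges $p_jr_j$ for the flat rungs and $p_jr_{j-1}$ for the slanted rungs lie in $B$ and divide it into \emph{blocks}.
Cells and blocks are called \emph{pieces}; see Figure~\ref{fig:pieces}.
A dividing edge lies on the boundary of $A$ or $B$ if $j=g$ in Case II, or if $j=f$ is slanted and $u=r_{f-1}$.
We then regard the missing piece as empty and do nothing with it.

\begin{figure}
\begin{center}
\begin{tikzpicture}[xscale=1.1,yscale=-0.6,font=\small,dot/.style={circle,fill,inner sep=1.3pt}]
\draw (0,0)--(-2,1)--(-2,9)--(2,9)--(2,1)--cycle;
\draw[very thick] (-2,1)--(0,2)--(0,7)--(-2,8);
\draw[dashed] (-2,4)--(0,4) (-2,5)--(0,5)--(2,4) (-2,7)--(2,7);
\foreach \y in {1,...,9} {\node[dot] at (-2,\y) {}; \node[dot] at (2,\y) {};}
\foreach \y in {0,2,3,4,5,6,7} {\node[dot] at (0,\y) {};}
\node[left] at (-2,1) {$u$};
\node[left] at (-2,8) {$l_t$};
\node[right] at (0,2) {$p_f$};
\node[below right] at (0,7) {$p_g$};
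\node at (-1,3) {$A$};
\node at (1,3) {$B$};
\node at (-1.65,7.4) {$T$};
\node[right] at (2.3,4) {long plain rung};
\node[right] at (2.3,5) {short slanted rung};
\node[right] at (2.3,7) {long flat rung};
\end{tikzpicture}
\end{center}
\caption{A region in Case I with four cells and three blocks. The splitting path is bold and the dividing edges are dashed.}
\label{fig:pieces}
\end{figure}

Every nonempty piece is a region with fewer faces than $D$, and no cell has an exposed vertex.
The cell below a rung $j$ has the corners $l_j$ and $p_j$, and the block below a flat rung $j$ has the corners $p_j$ and $r_j$.
For a slanted rung $j$, the block above it has the tip $p_j$ and the block below it has the peak $r_{j-1}$.

\subsection{Reducing the pieces}

In the \emph{first phase}, we reduce all pieces and trim their columns as follows.
\begin{itemize}
\item The block directly above a cut $j$ is trimmed at level $j$. The last block is not trimmed.
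\item The cell directly above a rung $j$ is trimmed at level $j$ if $j$ is short, and at level $j-1$ if $j$ is long.
\item In Case I, the last cell has the tip $l_t$. If $g$ is not a rung, this cell is trimmed at level $g$.
      If $g$ is a rung, the cell is bounded by the triangle $l_gp_gl_t$;
      it is trimmed at level $t$, and its only part is denoted by $T$.
\end{itemize}
We set $T=\emptyset$ in all other situations. Note that every trimming is at a level at least $h$.

The order of the operations matters.
The cuts divide the cells into consecutive groups, one alongside each block.
We take the blocks from top to bottom.
For each of them, we reduce the block,
then we reduce and immediately trim the cells of its group from top to bottom,
and then we trim the block.

\begin{lemma}
\label{lm:first}
During the first phase, every inner part of $D$ has red degree at most seven, and no vertex of $C$ exceeds its capacity.
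\end{lemma}

\begin{proof}
For parts inside a piece, this follows from the reducibility of the piece and Lemma~\ref{lm:trim}(a).
For the vertices of $P$ and $C$, we add up the contributions of the pieces containing them, using Lemma~\ref{lm:trim}(b) and (c).

Suppose that $i$ is not a cut. Then $p_i$ lies on one block and on one or two cells, and the block is reduced first.
The block contributes at most $7$ red edges while it is being reduced, and at most $3$ afterwards.
The first cell contributes at most $4$.
If there is a second cell, then $p_i$ is its corner, and the two cells contribute at most $1+2$.

Suppose that $j$ is a cut.
The red degree of $p_j$ is at most $7$ while the block above $j$ is reduced, and at most $3+4$ while the cell above $j$ is.
After both are trimmed, it is at most $2+1$.
In the block below $j$, the vertex $p_j$ is a corner or follows the peak on the left path.
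So it is not exposed there, and this block contributes at most $4$ during its reduction and at most $2$ afterwards.
Finally, $p_j$ is a corner of the cell below $j$, and its red degree is at most $3+2+2$.

We turn to the vertices of $C$.
The peak of $D$ is the peak of each piece containing it, and it gets no red edge since all trimmings are at levels at least $h\ge s+2$.
Likewise, the block below a slanted rung $j$ is not trimmed at level $j$.
So it contributes nothing to its peak $r_{j-1}$, and we disregard it when considering this vertex.
The capacity of a vertex of $C$ in a piece is at most its capacity in $D$, which settles the vertices that lie on a single piece.
The remaining vertices are the following.
\begin{itemize}
\item The vertex $l_j$ for a rung $j$, and $r_j$ for a flat rung $j$.
      The upper piece contributes at most $4$, and at most $2$ once it is trimmed.
      The vertex is a corner of the lower piece, which then contributes at most $2$.
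\item The vertex $l_t$ in Case I, which has capacity $7$.
      The last block contributes at most $7$. Later, the last block and the last cell contribute at most $3+4$.
\item The vertex $u$, if it is not the peak of $D$.
      It is the peak of one of its two pieces, namely of the cell if $u\in L$ and of the block otherwise.
      This piece contributes at most one red edge, and only after it is trimmed.
      By that time the other piece has been reduced, so the total is at most $3+1$, and at most $1+1$ if $u$ is a corner of $D$.\qedhere
\end{itemize}
\end{proof}

We now name the parts present after the first phase.
Let $a_i$ be the part with index $i$ in a cell, not counting $T$.
For a cut $j$, let $c_j$ be the part with index $j$ in the block above $j$.
Let $b_i$ be the part with index $i$ in a block, not counting $c_i$.
Each of these symbols describes at most one part, and it stands for the empty set if there is none.
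In particular, $a_j=\emptyset$ for a long rung $j$, and $b_j=\emptyset$ for a flat rung $j$.

The following statements hold for $f\le i\le g$ by (C1), (C3) and Lemma~\ref{lm:trim}(d) applied to the pieces.
In them, $p_{f-1}$ is to be read as $u$, and $p_{g+1}$ as $l_t$ in Case I.
\begin{itemize}
\item[(N1)] The neighbors of $a_i$ are among $a_{i-1}$, $a_{i+1}$, $p_{i-1}$, $p_i$, $l_{i-1}$, $l_i$, $l_{i+1}$ and,
            if $i+1$ is a long rung, $p_{i+1}$.
            If $i$ is a rung, then $a_i$ is adjacent to neither $a_{i+1}$ nor $l_{i+1}$.
\item[(N2)] The neighbors of $b_i$ are among $b_{i-1}$, $b_{i+1}$, $c_{i+1}$, $p_{i-1}$, $p_i$, $p_{i+1}$, $r_{i-1}$ and $r_i$.
            If $i$ is slanted, then every vertex of $b_i$ is adjacent to $r_{i-1}$, and $b_i$ has no other neighbor with index $i-1$.
\item[(N3)] The neighbors of $c_i$ are among $b_{i-1}$, $p_{i-1}$, $p_i$, $r_{i-1}$ and, if $i$ is flat, $r_i$.
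            The neighbors of $T$ are among $l_g$, $p_g$ and $l_t$.
\end{itemize}

For $s+1\le i\le m+1$, let $X_i$ be the union of $a_i$, $b_i$, $c_i$ and, if $f\le i\le g$, the vertex $p_i$.
Add $T$ to $X_t$ if $g$ is a flat rung, and to $X_g$ otherwise.

\begin{lemma}
\label{lm:column}
The sets $X_{s+1},\ldots,X_{m+1}$ form a column of $D$.
\end{lemma}

\begin{proof}
Condition (C1) follows from Lemma~\ref{lm:split}, from (N1)--(N3), and for $i<f$ and $i>g$ from (C1) for the pieces.
Condition (C3) follows from (C3) for the pieces, since no piece is trimmed at level $s+1$ when $D$ has a peak, and
$p_{s+1}$, if it exists, is adjacent to the peak.

To verify (C2), suppose that $l_{i+1}$ is not exposed.
If $l_i=u$, then $X_i=b_i$, and this set is not adjacent to $l_{i+1}$, which does not lie on $B$.
So assume that $l_i\ne u$, and let $E$ be the piece containing the edge $l_il_{i+1}$; note that $E$ is not the cell of $T$.
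By Lemma~\ref{lm:split}, neither $p_il_{i+1}$ nor $p_{i+1}l_i$ is an edge.
Any other piece containing $l_{i+1}$ has this vertex as a corner or the peak, so it is disjoint from $X_i$.
Any other piece containing $l_i$ is a cell whose boundary ends at level $i$; it has been trimmed, so it is disjoint from $X_{i+1}$.
Thus all edges from $X_i$ to $l_{i+1}$ and from $X_{i+1}$ to $l_i$ start in the interior of $E$.
Since $l_{i+1}$ is not exposed in $E$, the first assertion of (C2) follows from Lemma~\ref{lm:trim}(d), or directly from (C2) if $E$ is not trimmed.
If $l_{i+1}$ is the tip of $D$, then $E$ is the last block, which has the same tip and is not trimmed. This gives the second assertion.
\end{proof}

\subsection{Merging the pieces}
\label{sec:merge}

In the \emph{second phase}, we contract each set $X_i$ to one part.
The current parts contained in $X_i$ form the \emph{row} $i$.
Each row $i$ with $i<f$ or $i>g$ has at most one part, apart from $T$.
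We perform the following steps.
\begin{enumerate}
\item If $u$ is the peak of $D$, contract $a_f$, $p_f$ and $b_f$ to one part.
\item If $g$ is a flat rung, contract $T$ with $b_t$.
      If $g$ is a short rung that is not flat, contract $T$ with $a_g$, and keep the name $a_g$ for the result.
\item For each cut $j$, contract $a_j$ with $c_j$.
\item For $i=g,g-1,\ldots,h$ in this order,
      contract $p_i$ with $b_i$ if $i$ is not a rung or is slanted, and
      contract $p_i$ with $a_i$ if $i$ is a short plain rung.
\item If $g$ is a long plain rung, contract $T$ with $p_g$.
\item Contract each of the rows $h,\ldots,g$ to one part, in an order such that for $h\le i<g$,
      the row $i$ precedes the row $i+1$ if $X_{i+1}$ is adjacent to $l_i$, and
      the row $i+1$ precedes the row $i$ if $X_i$ is adjacent to $l_{i+1}$.
\end{enumerate}
The order required in Step 6 exists.
Indeed, $l_{i+1}$ is not exposed for $i<g$, so by Lemma~\ref{lm:column} and (C2),
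at most one requirement is imposed on each pair of consecutive rows, and an orientation of a path has no directed cycle.

Once its turn in Step 4 has passed, each row $i$ with $h\le i\le g$ has at most two parts:
\begin{center}
\begin{tabular}{c|cccc}
$i$ & not a rung & short plain rung & long plain rung & cut\\
\hline
parts & $a_i$,\ \ $p_i\cup b_i$ & $a_i\cup p_i$,\ \ $b_i$ & $p_i$,\ \ $b_i$ & $a_i\cup c_i$,\ \ $p_i\cup b_i$
\end{tabular}
\end{center}
The only exception is that $T$ is a third part of the row $g$ until Step 5 if $g$ is a long plain rung.
In that case, $T$ has no neighbor in the row $g-1$.

\begin{lemma}
\label{lm:inner}
During the second phase, every inner part of $D$ has red degree at most seven.
\end{lemma}

\begin{proof}
Define the \emph{load} of an inner part as the number of inner parts adjacent to it plus the number of its red edges to $C$.
The load is an upper bound on the red degree, and it does not increase when two other inner parts are contracted.
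So it suffices to consider the parts present at the start of the phase, and each new part at the moment of its creation.

At the start, the parts inside the pieces have load at most seven by Lemma~\ref{lm:trim}(a).
A vertex $p_i$ has no red edge to $C$.
It is adjacent to at most two vertices of $P$, two parts in cells, and three parts in blocks,
except that there can be four parts in blocks when $i$ is slanted.
So its load can exceed seven only if $i<g$ is slanted and the load is eight, with $p_{i+1}$, $a_i$ and $c_i$ among its neighbors.
In this case, the edge $p_ip_{i+1}$ stays black throughout Steps 1--3, and Step 3 lowers the load to at most seven.

We now consider the new parts.

\emph{Step 1.}
Both new parts are joined to the peak by a black edge.
Their other neighbors are among $l_f$, $l_{f+1}$, $r_f$, $a_h$, $p_h$, one of $b_h$ and $c_h$, and the remaining part of the row $f$.

After Step 1, the row $h-1$ has at most one part.
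Moreover, if $i>h$ and $i-1$ is a rung, then $a_{i-1}$ and $c_{i-1}$ have no neighbor in $X_i$.
Hence, Lemma~\ref{lm:split} and (N1)--(N3) imply the following for $h\le i\le g$ from now on.
\begin{itemize}
\item[(U1)] If $i$ is a short rung, then $X_i$ is adjacent to at most two parts of the row $i-1$.
\item[(U2)] If $i$ is not a long rung, then $p_i\cup b_i$ has at most two neighbors among $l_{i-1}$ and the parts of the row $i-1$.
\end{itemize}
For $i>h$, the two neighbors are in both statements the parts containing $p_{i-1}$ and $b_{i-1}$.

\emph{Step 2.}
If $g$ is flat, then $b_t$ lies in the block with the corners $p_g$ and $r_g$.
So the neighbors of $T\cup b_t$ are among $l_g$, $l_t$, $l_{t+1}$, $p_g$, $r_g$, $r_t$ and $b_{t+1}$.
If $g$ is short and not flat, the neighbors of $T\cup a_g$ are among $l_{g-1}$, $l_g$, $l_t$, $r_{g-1}$, $p_g$ and the two parts from (U1).
After Step 2, the row $g+1$ has at most one part.

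\emph{Step 3.}
If $j$ is long, then $a_j$ is empty and nothing happens.
If $j$ is short, the neighbors of $a_j\cup c_j$ are among $l_{j-1}$, $l_j$, $r_{j-1}$, $p_j$, the two parts from (U1), and one more vertex.
This vertex is $r_j$ if $j$ is flat. It is $l_{j+1}$ if $j$ is slanted, which is needed only when $T$ was added to $a_j$.

\emph{Step 4.}
The part created in the row $i$ has at most two neighbors among $l_{i+1}$ and the parts of the row $i+1$.
Indeed, if $i<g$, then it is not adjacent to $l_{i+1}$ and the row $i+1$ has already had its turn;
if $i=g$, then the row $i+1$ has at most one part.
We count its other neighbors.
\begin{itemize}
\item If $i$ is not a rung, they are among $a_i$, $r_{i-1}$, $r_i$ and the two neighbors from (U2).
\item If $i$ is slanted, they are among $a_i\cup c_i$, $l_i$, $r_i$, $r_{i-1}$ and the two neighbors from (U2).
      The edge to $r_{i-1}$ is black, since this vertex is adjacent to $p_i$ and to every vertex of $b_i$.
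\item If $i$ is a short plain rung, they are among $b_i$, $l_{i-1}$, $l_i$ and the two parts from (U1).
      Here we use that $p_i$ is adjacent to neither $r_{i-1}$ nor $r_i$.
      In particular, $u\ne r_{i-1}$, and so $a_i$ is not adjacent to these two vertices either.
\end{itemize}
In each case, the load is at most $2+5=7$.

\emph{Step 5.}
Since $g$ is long, we have $g-1\ge h$, and so the row $g-1$ has at most two parts.
The other neighbors of $T\cup p_g$ are among $l_g$, $l_t$, $r_{g-1}$, $b_g$ and $b_t$.

\emph{Step 6.}
At this point, every row has at most two parts.
Consider the moment when $X_i$ is created.
If $X_i$ is adjacent to $l_{i-1}$, then the row $i-1$ has at most one part, either because $i=h$ or by the choice of the order.
So $X_i$ has at most two neighbors among $l_{i-1}$ and the parts of the row $i-1$.
In the same way, it has at most two neighbors among $l_{i+1}$ and the parts of the row $i+1$.
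By (C1), its remaining neighbors are among $l_i$, $r_{i-1}$ and $r_i$.
\end{proof}

It remains to check the boundary of $D$.

\begin{lemma}
\label{lm:boundary}
During the second phase, no vertex of $C$ exceeds its capacity.
\end{lemma}

\begin{proof}
We first show that a vertex $w$ of $C$ has at most two red edges to any row $i$.
This is clear if $i<f$ or $i>g$, so let $f\le i\le g$.
Once $p_i$ has taken part in a contraction, the row has at most two parts.
Until then, there is no red edge between $p_i$ and $w$.
It is therefore enough to check that $w$ is adjacent to at most two of the other parts that the row has at the start of the phase.
We use (N1)--(N3).
The vertex $l_i$ can be adjacent only to $a_i$ and $T$, and
$l_{i+1}$ only to $b_i$ and one of $a_i$ and $T$.
If $w\ne u$, then $w=l_{i-1}$ can be adjacent only to $a_i$, and $w\in\{r_{i-1},r_i\}$ only to $b_i$ and $c_i$.
Finally, $u$ is adjacent to at most one of $b_f$ and $c_f$ in addition to $a_f$, since it lies on only one nonempty block.

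The peak has no red edge by (C1) and (C3).
By (C1), a corner has neighbors in only one row, a vertex of $R$ not on $L$ in at most two rows, and an exposed vertex in at most three.
So these vertices have at most $2$, $4$ and $6$ red edges to inner parts, respectively.
Consider any other vertex $l_i$.
If $i<f$, then the rows $i-1$ and $i$ have at most one part each, and $l_i$ has at most $1+1+2$ red edges to inner parts.
If $f\le i\le g$, then at the start of the phase, $l_i$ can be adjacent only to $p_i$, $a_{i-1}$, $a_i$ and one of $a_{i+1}$ and $T$.
If $i>t$, it can be adjacent only to $b_{i-1}$, $b_i$ and $b_{i+1}$.
Contractions do not increase the number of parts adjacent to $l_i$, so its capacity $4$ is not exceeded.
\end{proof}

\subsection{Upper bound}

We can now combine the lemmas and determine the maximum twin-width of a planar graph.

\begin{theorem}
\label{thm:main}
Every planar graph has twin-width at most seven, and this bound is attained.
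\end{theorem}

\begin{proof}
By Propositions~\ref{prop:lower} and~\ref{prop:triang}, it is enough to show that the plane triangulation $G$ has twin-width at most seven.

We claim that every region $D$ is reducible, and we proceed by induction on the number of faces in $D$.
A region with no inner vertex is reducible.
Otherwise, Lemma~\ref{lm:face} shows that $D$ is reducible or that Case I or Case II applies.
In these two cases, $D$ is reducible by Lemma~\ref{lm:small} if $h>g$.
If $h\le g$, then the two phases contract the inner vertices of $D$ to a column by Lemma~\ref{lm:column}, and
they respect the required bounds by Lemmas~\ref{lm:first}, \ref{lm:inner} and~\ref{lm:boundary}.
This proves the claim.

The disc bounded by the outer triangle of $G$ is a region with $s=0$ and $m=1$:
its peak is the root, and it has no exposed vertex since all inner vertices have level at least one.
Reducing this region keeps all red degrees at most seven, and it leaves at most five parts,
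namely $X_1$, $X_2$ and the three outer vertices.
These can be contracted to one part in any order.
\end{proof}

\end{document}
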